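\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Permanent chimeras in networks with purely local coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a chimera state, one part of a symmetric network of identical oscillators locks together and the rest does
not. Such states have been seen numerically in rings coupled only by nearest-neighbour diffusion, but a simulation
cannot distinguish an attractor from a long transient. Here we prove that one of these networks, Laing's ring of
Stuart-Landau oscillators, has chimera attractors for every number $N$ of oscillators, on an open set of
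parameters which is independent of $N$. Any set containing at least a fixed fraction of the sites can be the locked
group, and such parameters exist for every positive time constant of the diffusing variable. When that variable
is slow compared with the oscillators, we also find the frequency profile of the drifting group and prove that
its local order parameter stays small on average, for all time. These states are absent from the nonlocally
coupled model obtained by setting the time constant to zero.
\end{abstract}

\maketitle

The coexistence of coherent and incoherent domains in a network of identical oscillators, known as a chimera
state, was discovered in rings with nonlocal coupling~\cite{kurbat02,abrstr04} and now has a large
literature~\cite{panabr15,ome18}. Laing~\cite{lai15} found numerically that it also occurs in three rings whose
only coupling is the diffusion of an auxiliary variable between nearest neighbours. Further locally coupled
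examples followed~\cite{lidie16,clecou16}. Smirnov et al.~\cite{smibol22} studied the continuum limit of the first
of Laing's models using the Ott/Antonsen ansatz, and found localised chimeras which are stable in simulations.
These studies do not prove that a finite network stays in a chimera state. The issue is a real one, since the
classical chimeras of finite nonlocally coupled rings are observed to collapse~\cite{wolome11}, although
simulations with other coupling functions suggest persistence~\cite{sudoku15}. Proofs of persistence are
available for ``weak chimeras'', defined by partial frequency locking, in small or modular networks of phase
oscillators~\cite{ashbur15,bicash16}. We know of no such proof for a ring with local diffusive coupling which
holds uniformly in the size of the ring.

Here we give one for the second of Laing's networks, with its equations unchanged. The idea is that a
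Stuart-Landau oscillator with strong shear can respond to the same forcing in two ways: it can lock at large
amplitude, or it can rotate rapidly at small amplitude. The locked oscillators generate the field which keeps them
locked, and the others can disturb this field only slightly, whatever their phases. We therefore need neither an
ansatz for the phases nor a limit $N\to\infty$. Bistability sustained by the coupling was identified as a source
of chimeras under global coupling by Yeldesbay, Pikovsky and Rosenblum~\cite{yelpik14}, and chimeras involving
amplitude differences were found numerically in~\cite{setsen13,setsen14}. Choosing between two branches of a
non-diffusing variable on a prescribed set is a known way to construct stable steady states of
reaction-diffusion-ODE systems~\cite{harmar15,cygmar21}. Our contribution is to control such a state for all time
when one of the branches is oscillatory, and to prove that the oscillators on that branch are incoherent.

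The network consists of $N\geq3$ identical oscillators on a ring of length $1$, and is governed by~\cite{lai15}
\begin{align}
 \frac{dA_j}{dt}&=(1+i\omega_0)A_j-(1+ib)|A_j|^2A_j+K(1+ia)(Z_j-A_j), \label{eq:A0}\\
 \epsilon\frac{dZ_j}{dt}&=A_j-Z_j+(\cL Z)_j,\qquad
 (\cL Z)_j=\frac{N^2}{16}(Z_{j+1}-2Z_j+Z_{j-1}), \label{eq:Z0}
\end{align}
where $A_j,Z_j\in\mathbb{C}$ and indices are taken modulo $N$. We assume $K\leq 1/2$ and $K\neq0$. Multiplying time
by $1-K$ and dividing $A$ and $Z$ by $\sqrt{1-K}$ gives
\begin{align}
 \dot A_j&=\left[1-|A_j|^2+ib(\rho-|A_j|^2)\right]A_j+\kappa Z_j, \label{eq:A}\\
 \tau\dot Z&=A-Z+\cL Z, \label{eq:Z}
\end{align}
where
\be
 \tau=(1-K)\epsilon,\qquad \rho=\frac{\omega_0-Ka}{(1-K)b},\qquad \kappa=\frac{K(1+ia)}{1-K}.
\ee
We use these variables from now on. Note that $|\re\kappa|\leq1$, and write $k=\im\kappa$. For each $K$ we may
regard $(\rho,k,b,\tau)$ as the parameters in place of $(\omega_0,a,b,\epsilon)$. We consider the range
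\be
 \rho>\rho_0,\qquad \rho^2<k<2\rho^2,\qquad \rho^5<b<2\rho^5,\qquad \tau>\tau_0, \label{eq:par}
\ee
which is an open set of the original parameters.

Fix any $c\in(0,1)$ and $\tau_0>0$. Throughout, $\rho_0$ is sufficiently large, and both $\rho_0$ and the constants
in $O(\cdot)$ depend only on $c$ and $\tau_0$. In particular they do not depend on $N$ or on time. Let $C$ be a set
of at least $cN$ sites, with indicator function $\one_C$, and define
\be
 G=(1-\cL)^{-1}\one_C .
\ee
We write $\theta_j$ for a continuous argument of $A_j$, and $\|\cdot\|$ for the maximum norm and its operator norm.

\medskip\noindent{\bf Theorem 1.} {\it Suppose that~\eqref{eq:par} holds. For every $N\geq 3$ and every set $C$ of at
least $cN$ sites, the system~\eqref{eq:A}-\eqref{eq:Z} has a compact, asymptotically stable invariant set
$\mathcal{A}_C$, which attracts an open neighbourhood $U_C$. This neighbourhood contains all the states
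\be
 A_j=\sqrt\rho\ \ (j\in C),\qquad |A_j|=1\ \ (j\notin C),\qquad Z=(1-\cL)^{-1}A. \label{eq:init}
\ee
There is a time $t_0$, independent of $N$ and $C$, such that every solution starting in $U_C$ satisfies, for all
$t\geq t_0$ and some real $\Theta(t)$,
\begin{align}
 &Z_j=\sqrt\rho\left[G_je^{i\Theta}+O(\rho^{-3/8})\right] &&\text{for all } j, \label{eq:t1}\\
 &A_j=\sqrt\rho\left[e^{i\Theta}+O(\rho^{-3/8})\right] &&\text{for } j\in C, \label{eq:t2}\\
 &|A_j|^2=1+O(\rho^{-1}),\quad \dot\theta_j=b\rho\left[1+O(\rho^{-1})\right] &&\text{for } j\notin C. \label{eq:t3}
\end{align}
For $j,l\in C$ the difference $\theta_j-\theta_l$ is bounded, and
$\limsup_{t\to\infty}|\theta_j(t)|/t=O(\log\rho)$.}

\medskip
Thus the oscillators in $C$ are coherent and frequency locked forever, while all the others drift relative to them.
For $2\leq|C|<N$ this is the frequency pattern which defines a weak chimera~\cite{ashbur15}. Different sets $C$ give
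disjoint attractors, so for $c=1/2$ at least $2^{N-1}-1$ such attractors coexist. Since $\tau_0$ is arbitrary, the
values $K=0.1$ and $\epsilon=0.01$ used in~\cite{lai15} are allowed, with suitable $\omega_0$, $a$ and $b$.

Theorem 1 leaves open the possibility that the drifting oscillators synchronise with one another. Our second result
excludes this when $\tau$ is large. For a set $\Gamma$ of sites define the local order parameter
$R_\Gamma=|\Gamma|^{-1}\sum_{j\in\Gamma}e^{i\theta_j}$, and put
\be
 \omega=b(\rho-1),\qquad \beta=\frac{2k^2}{b\rho^2},\qquad T=\frac{\rho}{\beta}.
\ee

\medskip\noindent{\bf Theorem 2.} {\it For every $\rho_1>\rho_0$ there is a $\tau_1$, independent of $N$, $C$ and $K$,
with the following property. If~\eqref{eq:par} holds with $\rho<\rho_1$ and $\tau>\tau_1$, then every solution starting
in $U_C$ satisfies, for all sufficiently large $t$,
\be
 \frac{\theta_j(t+T)-\theta_j(t)}{T}=\omega-\beta\left[G_j^2+O(\rho^{-3/8})\right]\qquad(j\notin C). \label{eq:prof}
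\ee
Moreover, for every arc $\Gamma$ of $n$ consecutive sites outside $C$,
\be
 \frac1T\int_t^{t+T}|R_\Gamma|^2\,dt'\leq\frac2n+O\!\left(\frac Nn\rho^{-1/8}\right). \label{eq:inc}
\ee}

By~\eqref{eq:t2}, $|R_\Gamma|=1-O(\rho^{-3/8})$ when $\Gamma\subset C$. By~\eqref{eq:inc}, for large $\rho$ and $N$ it
is close to zero in mean square on every drifting arc of a given length. This is a chimera in the original sense of
coexisting coherent and incoherent domains. If the drifting domain is the arc $|x|<\ell/2$, where $x=j/N$, then as
$N\to\infty$ we have $G=\cosh(4x)\sinh(2-2\ell)/\sinh 2$ there, and~\eqref{eq:prof} is the familiar arch-shaped
frequency profile. For fixed $K$, the condition $(1-K)\epsilon>\tau_1$ requires $\epsilon$ to be large. For any fixed
$\epsilon>0$, however small, it holds when $K$ is sufficiently negative.

The networks in~\cite{lai15} were designed, following~\cite{kurbat02,shikur04}, so that they reduce to nonlocally
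coupled ones at $\epsilon=0$. Our chimeras do not come from that limit. If $\tau=0$ then $Z=(1-\cL)^{-1}A$, where the
matrix is real and symmetric with eigenvalues in $(0,1]$. Hence $\sum_j\bar A_jZ_j$ is real and lies between $0$ and
$\sum_j|A_j|^2$. For $Y=N^{-1}\sum_j|A_j|^2$, equation~\eqref{eq:A}, the bound $|\re\kappa|\leq1$ and the
Cauchy-Schwarz inequality give $\dot Y\leq 2Y(2-Y)$, so that $\limsup Y\leq2$. On $\mathcal{A}_C$, in contrast,
$Y\geq c\rho/2$. The attractors therefore depend on the diffusing variable having its own dynamics.

To prove the theorems we first need bounds on the diffusion which are uniform in $N$.

\medskip\noindent{\bf Lemma 1.} {\it The matrix $e^{s\cL}$ is stochastic, and
\be
 \|\cL e^{s\cL}\|\leq\frac1s\quad(s>0),\qquad (e^{s\cL})_{jl}\geq\frac1{5N}\quad(s\geq1). \label{eq:heat}
\ee
Also $g\leq G_j\leq1$ for all $j$, where $g=c/14$.}

\medskip\noindent{\it Proof.} Let $S$ be the cyclic shift and $\sigma=N^2s/16$. We have
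$e^{\sigma(S-1)}=\sum_{n\geq0}\pi_nS^n$, where the $\pi_n$ are Poisson weights with mean $\sigma$. Differentiating in
$\sigma$ gives
\[
 \|(S-1)e^{\sigma(S-1)}\|\leq\sum_n\pi_n\frac{|n-\sigma|}{\sigma}\leq\sigma^{-1/2},
\]
and the same holds for $S^{-1}$. Now $e^{s\cL}=e^{\sigma(S-1)}e^{\sigma(S^{-1}-1)}$ is stochastic, and
$\cL=-(N^2/16)(S-1)(S^{-1}-1)$, so the first bound follows. The eigenvalues of $-\cL$ are
$(N^2/4)\sin^2(\pi n/N)\geq n^2$ for $-N/2<n\leq N/2$. Fourier expansion therefore gives, for $s\geq1$,
$N(e^{s\cL})_{jl}\geq1-2\sum_{n\geq1}e^{-n^2}>1/5$. Finally, $G=\int_0^\infty e^{-s}e^{s\cL}\one_C\,ds$ lies between
$c/(5e)$ and $1$. \hfill$\square$

\medskip
We next put $u=A/\sqrt\rho$ and $z=Z/\sqrt\rho$. We expect $u_j$ to be close to $z_j/|z_j|$ on $C$ and close to zero
elsewhere, so in the time $s=t/\tau$ we write~\eqref{eq:Z} as
\be
 \frac{dz}{ds}=(\cL-1)z+\one_C\frac{z}{|z|}+\xi,\qquad \xi=u-\one_C\frac z{|z|}. \label{eq:field}
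\ee
For $\xi=0$ this equation has the circle of equilibria $e^{i\Theta}G$. Let
$d(z)=\min_\Theta\|z-e^{i\Theta}G\|$ be the distance from that circle.

\medskip\noindent{\bf Lemma 2.} {\it There are positive constants $\delta_0$, $s_0$ and $M_1$, depending only on $c$,
such that if $d(z(0))\leq\delta_0$ and $\|\xi\|\leq\eta\leq\delta_0$ on $[0,s]$, then}
\be
 d(z(s))\leq M_1\left[2^{-s/s_0}d(z(0))+\eta\right]. \label{eq:iss}
\ee

\noindent{\it Proof.} All constants in this proof depend only on $c$. After a rotation we may assume that $w=z-G$
satisfies $\|w(0)\|=d_0:=d(z(0))$. While $\|w\|\leq g/2$ we have $z_j/|z_j|=1+i\im w_j/G_j+O(|w_j|^2)$, and hence
\[
 \frac{dw}{ds}=\Lambda w+\xi+O(\|w\|^2).
\]
Here $\Lambda$ acts as $\cL-1$ on $\re w$, and as $\Lambda_1=\cL-1+\mathrm{diag}(\one_C/G)$ on $\im w$. The real part
of the linear flow decays like $e^{-s}$.

For the imaginary part, note that $\Lambda_1G=0$ and that $e^{s\Lambda_1}\geq e^{-s}e^{s\cL}$ entry by entry. The
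matrices $Q_s$ with entries $G_j^{-1}(e^{s\Lambda_1})_{jl}G_l$ thus form a stochastic semigroup, and by Lemma 1 the
entries of $Q_1$ are at least $g/(5eN)$. So $Q_1$ multiplies the difference between the largest and smallest entries
of a real vector by at most $1-g/(5e)$. Applying this to $\im w(0)/G$, we find constants $M,\gamma>0$ and a real
$\alpha$ with $|\alpha|\leq d_0/g$ such that
\[
 \|e^{s\Lambda}w(0)-i\alpha G\|\leq Me^{-\gamma s}d_0 .
\]
The same argument applies to any initial vector, so $e^{s\Lambda}$ is bounded uniformly in $s$ and $N$.

Fix $s_0$ with $Me^{-\gamma s_0}\leq1/4$. If $d_0$ and $\eta$ are small, variation of constants gives
$\|w\|=O(d_0+\eta)$ on $[0,s_0]$, and
\[
 \|w(s_0)-i\alpha G\|\leq d_0/4+O(\eta+d_0^2).
\]
Since $|e^{i\alpha}-1-i\alpha|\leq\alpha^2/2$, it follows that $d(z(s_0))\leq d_0/2+M'\eta$ for a constant $M'$. We
now iterate. At the $n$th step the distance is at most $2^{-n}d_0+2M'\eta$, which remains in the required small range
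if $\delta_0$ is small. Together with the bound within each step, this proves~\eqref{eq:iss}. \hfill$\square$

\medskip
We now turn to the oscillators. For $j\in C$ we introduce the coordinates
\be
 -i\kappa z_j=m_je^{i\chi_j},\qquad u_j=\sqrt{1+\mu X_j}\;e^{i(\chi_j+\phi_j)},\qquad
 \mu=\sqrt{\frac k{b\rho}}=O(\rho^{-2}),
\ee
with $m_j>0$, and put $q=\max_{j\in C}(X_j^2+\phi_j^2)^{1/2}$. We regard $\dot z=(u-z+\cL z)/\tau$ as a function of the
state. Let $\mathcal B$ be the compact set of states defined by
\be
 d(z)\leq\frac g2,\qquad q\leq1,\qquad \big||A_j|^2-1\big|\leq\frac34\ \ (j\notin C),\qquad
 \|\dot z\|\leq2\rho^{1/4}. \label{eq:B}
\ee
In $\mathcal B$ we have $g/2\leq|z_j|\leq3/2$. Since $-i\kappa=k+O(1)$, we also have
\be
 \|\xi\|\leq q+O(\rho^{-1/2}). \label{eq:xi}
\ee

\medskip\noindent{\bf Lemma 3.} {\it There is a constant $M_2\geq1$, depending only on $c$, such that a solution which
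lies in $\mathcal B$ on $[0,t]$ satisfies}
\begin{align}
 \|\dot z(t)\|&\leq e^{-t/\tau}\|\dot z(0)\|+O\!\left(\tau^{-1}\log(2+\tau\rho^6)\right), \label{eq:a}\\
 q(t)&\leq M_2e^{-\rho t}q(0)+O(\rho^{-3/8}), \label{eq:b}\\
 \big||A_j(t)|^2-1\big|&\leq e^{-t/3}\big||A_j(0)|^2-1\big|+O(\rho^{-1})\qquad(j\notin C). \label{eq:c}
\end{align}

\noindent{\it Proof.} We start with~\eqref{eq:a}. In $\mathcal B$ we have $\|u\|\leq2$ and $\|\dot u\|=O(\rho^6)$. Let
$W(s)=e^{s(\cL-1)}$. By Lemma 1, $\|W(s)\|\leq e^{-s}$ and $\|W'(s)\|\leq(1+1/s)e^{-s}$. Differentiating~\eqref{eq:Z}
in time and solving for $\dot z$ gives
\[
 \dot z(t)=W(t/\tau)\dot z(0)+\frac1\tau\int_0^tW(r/\tau)\,\dot u(t-r)\,dr .
\]
The range $r\leq\rho^{-6}$ contributes $O(1)$ to the integral. Integrating by parts, the remaining range contributes
at most
\[
 4+2\int_{1/(\tau\rho^6)}^\infty\left(1+\frac1s\right)e^{-s}ds=O\!\left(\log(2+\tau\rho^6)\right).
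\]
This proves~\eqref{eq:a}. Its error term is $O(\log\rho)$ for all $\tau>\tau_0$, and tends to zero as $\tau\to\infty$.

For~\eqref{eq:b}, take $j\in C$ and drop the index. Put $x=\mu X$ and $I=|u|^2=1+x$. In $\mathcal B$ we have
$g/2\leq m/k\leq2$ and $|\dot\chi|+|\dot m|/m=O(\rho^{1/4})$. Equation~\eqref{eq:A} becomes
\be
 \dot I=2m\sqrt I\sin\phi-D(I),\qquad \dot\phi=-b\rho x+\frac{m\cos\phi}{\sqrt I}-\dot\chi,
\ee
where $D(I)=2I(\rho I-1)$. These are essentially the equations of a damped pendulum with a torque. In terms of the
energy
\[
 E=\frac{b\rho x^2}2+2m(1-\sqrt I\cos\phi)-D(1)\phi
\]
they read
\[
 \dot I=E_\phi-[D(I)-D(1)],\qquad \dot\phi=-E_I-\dot\chi,
\]
where subscripts denote partial derivatives. We have $b\rho x^2=kX^2$ and
\[
 E_I=b\rho x+O(k),\qquad E_\phi=2m\sin\phi+O(\rho),\qquad D(I)-D(1)=x\,[4\rho+O(1)].
\]
Consequently
\begin{align*}
 \dot E&=-E_I[D(I)-D(1)]-E_\phi\dot\chi+2\dot m(1-\sqrt I\cos\phi)=k\left[-4\rho X^2+O(\rho^{1/4})\right],\\
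 \frac{d}{dt}(x\phi)&=2m\phi\sin\phi-kX^2+O(\rho).
\end{align*}
As usual for a damped pendulum we add a cross term, and set $V=(E-2\rho x\phi)/k$. Then
\begin{align}
 V&=\frac{X^2}2+\frac{2m}k(1-\cos\phi)+O(\rho^{-1}), \label{eq:V}\\
 \dot V&=-2\rho X^2-\frac{4\rho m}k\phi\sin\phi+O(\rho^{1/4}).
\end{align}
Since $\phi\sin\phi\geq1-\cos\phi$ for $|\phi|\leq1$, we obtain $\dot V\leq-2\rho V+O(\rho^{1/4})$, and so
$V(t)\leq e^{-2\rho t}V(0)+O(\rho^{-3/4})$. The first two terms of~\eqref{eq:V} add up to a quantity between
$g(X^2+\phi^2)/3$ and $2(X^2+\phi^2)$. This proves~\eqref{eq:b}.

For~\eqref{eq:c}, take $j\notin C$ and again drop the index. Now put $I=|A|^2$, $f=\kappa Z$ and
$\varpi=b(\rho-I)$. In $\mathcal B$ we have $f=O(\rho^{5/2})$, $\dot f=O(\rho^{11/4})$ and $\varpi\geq\rho^6/2$, while
\[
 \dot A=i\varpi A+O(\rho^{5/2}),\qquad \dot I=2I(1-I)+2\re(f\bar A).
\]
It follows that
\[
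 \frac d{dt}(if\bar A)=\varpi f\bar A+O(\rho^5),\qquad
 \frac d{dt}\frac1\varpi=\frac{b\dot I}{\varpi^2}=O(\rho^{-9/2}).
\]
The variable $J=I-2\re(if\bar A)/\varpi$ therefore satisfies $J=I+O(\rho^{-7/2})$ and
\[
 \dot J=-2J(J-1)+O(\rho^{-1}).
\]
Since $2J\geq1/3$, this gives~\eqref{eq:c}. \hfill$\square$

\medskip\noindent{\it Proof of Theorem 1.} Choose $\delta>0$, depending only on $c$, so small that
$\delta'=2M_2\delta$ satisfies $\delta'\leq\min(\delta_0,1/2)$ and $2M_1\delta'\leq\min(\delta_0,g/4)$. We may assume
$M_1\geq1$. Let $U_C$ be the open set defined by
\be
 d(z)<\delta,\qquad q<\delta,\qquad \big||A_j|^2-1\big|<\frac12\ \ (j\notin C),\qquad \|\dot z\|<\rho^{1/4}.
 \label{eq:U}
\ee
The states~\eqref{eq:init} have $z=G+O(\rho^{-1/2})$, $\dot z=0$, $X_j=0$ and $\phi_j=O(\rho^{-1/2})$, so they belong
to $U_C$.

Consider a solution starting in the closure $\overline U_C$. For as long as it remains in $\mathcal B$, Lemma 3
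and~\eqref{eq:xi} show that, for large $\rho$,
\[
 \|\dot z\|<2\rho^{1/4},\qquad \big||A_j|^2-1\big|<\frac34\ \ (j\notin C),\qquad q\leq\delta',\qquad\|\xi\|\leq\delta'.
\]
Lemma 2 then gives $d(z)\leq2M_1\delta'\leq\min(\delta_0,g/4)$. All the inequalities in~\eqref{eq:B} are thus strict,
and the solution never leaves $\mathcal B$.

Lemma 3 now applies for all time. Once its exponential terms have decayed we have $\|\xi\|=O(\rho^{-3/8})$, and we
apply Lemma 2 again from that moment. We obtain a time $t_0$, independent of $N$, $C$ and the solution, after which
\be
 d(z)+q=O(\rho^{-3/8}),\qquad |A_j|^2-1=O(\rho^{-1})\ \ (j\notin C),\qquad
 \|\dot z\|=O\!\left(\frac{\log(2+\tau\rho^6)}{\tau}\right). \label{eq:late}
\ee
For large $\rho$ these bounds are strictly stronger than~\eqref{eq:U}. So at all times $t\geq t_0$ the flow maps the
compact set $\overline U_C$ into a fixed compact subset of $U_C$. By the standard construction of an attractor from a
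trapping region~\cite{con78}, the $\omega$-limit set $\mathcal A_C$ of $\overline U_C$ lies in $U_C$, is compact,
invariant and asymptotically stable, and attracts $U_C$.

Equations~\eqref{eq:t1} and~\eqref{eq:t2} follow from~\eqref{eq:late} and~\eqref{eq:xi}. For $j\notin C$ we have
$\dot\theta_j=b(\rho-|A_j|^2)+\im(\kappa Z_j/A_j)$, which gives~\eqref{eq:t3}. For $j,l\in C$ the ratio $A_j/A_l$ stays
near $1$, so $\theta_j-\theta_l$ is bounded. Finally $\theta_j=\chi_j+\phi_j$ for $j\in C$, with $\phi_j$ bounded and
$\dot\chi_j=O(\log\rho)$ for $t\geq t_0$. \hfill$\square$

\medskip
To prove Theorem 2 we need an accurate value for the frequency of a drifting oscillator under constant forcing,
\be
 \dot A=\left[1-|A|^2+ib(\rho-|A|^2)\right]A+f,\qquad |f|\leq4\rho^{5/2}. \label{eq:frozen}
\ee

\medskip\noindent{\bf Lemma 4.} {\it Equation~\eqref{eq:frozen} has a periodic orbit near $|A|=1$ which attracts every
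solution starting in $\big||A|^2-1\big|\leq1/2$. The attraction is uniform in the initial point, and in $f$, $b$ and
$\rho<\rho_1$. On this orbit $\arg A=\vartheta+\nu t+O(\rho^{-1})$ for all $t$, where $\vartheta$ is a constant and}
\be
 \nu=\omega-\frac{2(1+b^2)|f|^2}{\omega(\omega^2+4)}+O(\rho^{-8}). \label{eq:nu}
\ee

\noindent{\it Proof.} By a rotation we may take $f$ real. In the time $s=b\rho t$ the equation is
\[
 \frac{dA}{ds}=i(1-p_1|A|^2)A+p_2(1-|A|^2)A+p_3,\qquad
 (p_1,p_2,p_3)=\left(\frac1\rho,\frac1{b\rho},\frac f{b\rho}\right).
\]
We treat $p=(p_1,p_2,p_3)$ as three independent small real parameters. The return map $\Pi$ to the positive real axis,
written in terms of $I=|A|^2\in[1/4,4]$, is analytic in $(I,p)$. When $p_2=0$ the flow conserves
$I-p_1I^2/2-2p_3\im A$, so $\Pi$ is the identity. Hence $\Pi(I)=I+p_2P(I,p)$ with $P$ analytic, and the radial equation
at $p_1=p_3=0$ gives $P(I,0)=4\pi I(1-I)$. For small $p$ we can therefore write $P=-(I-I_*)Q$, where $I_*(p)$ is
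analytic, $I_*(0)=1$, and $Q$ lies between two positive constants. Thus
\[
 \Pi(I)-I_*=(1-p_2Q)(I-I_*),
\]
which proves the existence of the periodic orbit and its uniform attraction. On the orbit,
$d(\arg A)/ds=1+O(\rho^{-1})$ and the period in $s$ is close to $2\pi$. The periodic function $\arg A-\nu t$, where
$\nu$ is the mean frequency, therefore varies by $O(\rho^{-1})$.

The period of the orbit through $I_*(p)$ is analytic near $p=0$. It is even in $p_3$, because of the symmetry
$(A,p_3)\mapsto(-A,-p_3)$ and the uniqueness of the orbit for $p_2\neq0$. So $\nu$ differs from its second-order
Taylor polynomial in $f$ by $O(b\rho\,p_3^4)=O(\rho^{-8})$.

To find that polynomial, put $y=|A|^2-1$ and $h=f/A$. Then
\[
 \frac{\dot A}A=i\omega-(1+ib)y+h,\qquad \dot h=-h\frac{\dot A}A,\qquad \dot y=2(1+y)(\re h-y).
\]
Averaging the first two equations over a period gives the exact relations
\be
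 \nu=\omega+\im\left[(1-ib)\langle h\rangle\right],\qquad
 i\omega\langle h\rangle=(1+ib)\langle yh\rangle-\langle h^2\rangle. \label{eq:avg}
\ee
We now fix $b$ and $\rho$ and let $f\to0$; for the rest of this proof the error constants may depend on $b$ and
$\rho$. Both $y$ and $h$ are $O(f)$, so $\dot h=-i\omega h+O(f^2)$ and $\dot y=-2y+h+\bar h+O(f^2)$. For the periodic
solution this implies
\[
 \langle h^2\rangle=O(f^3),\qquad y=\frac h{2-i\omega}+\frac{\bar h}{2+i\omega}+O(f^2),\qquad
 \langle yh\rangle=\frac{f^2}{2+i\omega}+O(f^3).
\]
Substituting into~\eqref{eq:avg} we obtain
\[
 \nu=\omega+(1+b^2)f^2\,\im\frac1{i\omega(2+i\omega)}+O(f^3),
\]
which gives the polynomial in~\eqref{eq:nu}. \hfill$\square$

\medskip\noindent{\it Proof of Theorem 2.} By Lemma 4 and continuous dependence on initial conditions, there is a $T_0$
with the following property. Every solution of~\eqref{eq:frozen} starting in $\big||A|^2-1\big|\leq1/2$ stays within
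$\rho^{-1}$ of some solution on the periodic orbit throughout $[T_0,T_0+T]$. Both $T_0$ and $T$ are bounded in terms of
$\rho_1$.

Take $t\geq t_0+T_0$ and $j\notin C$. On $[t-T_0,t+T]$ we compare $A_j$ with the solution of~\eqref{eq:frozen} which
has $f=\kappa Z_j(t)$ and the same value at time $t-T_0$. By~\eqref{eq:late}, the variation of $\kappa Z_j$ on this
interval tends to zero as $\tau\to\infty$, uniformly in $N$, $C$, $K$, $j$ and $t$. Gronwall's inequality then gives
a $\tau_1$ such that the two solutions differ by at most $\rho^{-1}$ when $\tau>\tau_1$. Hence
\be
 \theta_j(t+r)=\vartheta_j+\nu_jr+O(\rho^{-1}),\qquad 0\leq r\leq T, \label{eq:lin}
\ee
where $\nu_j$ is given by~\eqref{eq:nu} with $|f|^2=|\kappa|^2\rho|z_j(t)|^2$. Using~\eqref{eq:t1}, and the fact that
$\beta$ is of order $\rho^{-3}$, we find
\be
 \nu_j=\omega-\beta\left[G_j^2+O(\rho^{-3/8})\right]. \label{eq:nuj}
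\ee
Since $\rho^{-1}/T=\beta\rho^{-2}$, equation~\eqref{eq:prof} follows.

For~\eqref{eq:inc} we write $|R_\Gamma|^2=n^{-2}\sum_{j,l\in\Gamma}e^{i(\theta_j-\theta_l)}$. Suppose first that
$|G_j-G_l|\geq\rho^{-1/4}$. Then~\eqref{eq:nuj} and $G\geq g$ give $|\nu_j-\nu_l|\geq g\beta\rho^{-1/4}$.
By~\eqref{eq:lin}, the average of $e^{i(\theta_j-\theta_l)}$ over $[t,t+T]$ has modulus at most
\[
 \frac2{T|\nu_j-\nu_l|}+O(\rho^{-1})=O(\rho^{-3/4}).
\]

It remains to count, for each $j$, the sites $l\in\Gamma$ with $|G_j-G_l|<\rho^{-1/4}$. On $\Gamma$ we have
$\cL G=G\geq g$, so, numbering the sites of $\Gamma$ consecutively, the sequence $G_l-8gl^2/N^2$ is convex. If
$l_1<l_2<l_3$ are three of the sites being counted, convexity gives
\[
 \frac{8g}{N^2}(l_2-l_1)(l_3-l_2)<2\rho^{-1/4}.
\]
Among any $2L+1$ sites, where $L\geq1$, there are three for which both gaps are at least $L$. This forces
$L<N\rho^{-1/8}/(2\sqrt g)$, so the number of sites being counted is at most $2+N\rho^{-1/8}/\sqrt g$. Bounding each of
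the corresponding terms by $1$ and summing over $j$ proves~\eqref{eq:inc}. \hfill$\square$

\medskip
We have shown that a ring of identical oscillators, coupled only by diffusion between nearest neighbours, has
exponentially many chimera attractors, with parameters and estimates which do not depend on the size of the ring. The
locked set can be prescribed and the initial phases of the drifting oscillators are arbitrary. Apart from the
convexity argument just given, the geometry entered only through Lemma 1. On a periodic square lattice the diffusion
semigroup is a product of two one-dimensional ones, so that lemma holds with $2/s$ and $(5N)^{-2}$
in~\eqref{eq:heat}, and a smaller $g$. Theorem 1 and the profile~\eqref{eq:prof} therefore hold there too, for locked
regions of any shape containing at least $cN^2$ sites.

Our results are asymptotic: $\omega_0$, $|a|$ and $b$ are large, and we have not computed $\rho_0$ or $\tau_1$. They do
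not cover the particular state shown in~\cite{lai15} at $a=-1$, $b=1$. Nor do they cover the phase oscillator and
Winfree networks of that paper, since the bistability used here requires an amplitude variable. For
$\tau_0<\tau\leq\tau_1$ we have proved permanent coherence of one group and permanent drift of the other, but not
incoherence within the drifting group. We have also not determined whether the motion on $\mathcal A_C$ is
quasiperiodic or chaotic.

As for experiments, Laing proposed arrays of small chemical oscillators as a setting for networks of this
type~\cite{lai15}. The results above suggest that the diffusing species in such an array need not be fast. In the
model, a slow species filters out the signals which the drifting oscillators send to one another, while the spatial
variation of the field produced by the locked group keeps their frequencies apart.

\end{document}
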